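\documentclass[11pt,letterpaper,abstract=on]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Fscr}{\mathcal{F}}

\begin{document}

\title{A short way to \boldmath $\frac{3}{2}+\epsilon$ for the $s$-$t$-path TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Traub and Vygen that the $s$-$t$-path TSP can be
approximated within $\frac32+\epsilon$ in polynomial time, for every fixed $\epsilon>0$.
The algorithm is combinatorial and takes $O(n^{4\lceil\log_2(1/\epsilon)\rceil})$ time.

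We run Christofides' algorithm and keep the dual solution of its parity correction step.
Call an edge of an optimum tour \emph{lonely} if it is the tour's only edge in some cut of this
dual solution. Christofides' algorithm exceeds $\frac32$ times the optimum by at most half the
cost of the lonely edges. A dynamic program that guesses these edges saves at least as much.
Taking the better of the two tours therefore halves the gap to $\frac32$ on each level of a
recursion.
\end{abstract}

\section{Introduction}

For the traveling salesman problem with a closed tour, Christofides' algorithm has approximation
ratio $\frac32$. If the tour must connect two different given points, its ratio is $\frac53$.
A series of papers, beginning with An, Kleinberg, and Shmoys \cite{AKS}, narrowed this gap,
until Traub and Vygen \cite{TV19} reached $\frac32+\epsilon$ for every fixed $\epsilon>0$.
We prove their theorem, with a better running time, from two short lemmas.

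In the $s$-$t$-path TSP we are given a metric $c$ on a set $V$ of $n$ points, and $s,t\in V$.
We look for a cheapest \emph{$s$-$t$-tour}, that is, the edge set of a Hamiltonian path from $s$
to $t$ in the complete graph $(V,E)$. The closed case $s=t$ is covered by \cite{Chr,Ser}. So we
assume $s\ne t$, except that we admit the trivial instance with one point, whose tour is empty.

We need little notation. The cost of a multiset $F$ of edges is $c(F):=\sum_{e\in F}c(e)$.
The cut $\delta(U)$ consists of the edges between $U$ and $V\setminus U$. The symbol $\subset$
means proper inclusion. A family of sets is \emph{laminar} if any two members are disjoint or
nested. A \emph{$T$-join} is a multiset of edges whose set of odd-degree vertices is $T$.

Christofides' algorithm \cite{Chr,Ser,Hoo} starts with a minimum spanning tree $(V,S)$.
Let $T$ be the symmetric difference of $\{s,t\}$ and the set of odd-degree vertices of this tree.
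After adding a cheapest $T$-join $J$, there is an Eulerian trail from $s$ to $t$, which is
shortcut to an $s$-$t$-tour of cost at most $c(S)+c(J)$.

The only further tool we use is the classical min-max theorem for $T$-joins of Edmonds and
Johnson \cite{EJ}, in its algorithmic form. It is the dual version of their description of the
$T$-join polyhedron, which is also used in \cite{TV19} and \cite{Zen}.\footnote{The cubic running
time is that of Edmonds' weighted matching algorithm \cite{Edm,Law}, by the following standard
reduction. Give each vertex outside $T$ a twin at distance zero, and compute a cheapest perfect
matching, starting from the dual solution $y=0$. The final dual solution has laminar support and
satisfies \eqref{eq:dual} for the matching. In general it may be negative on singletons, but not
for metric costs (cf.\ \cite[Chapter~5]{CCPS}). Indeed, $y_{\{v\}}$ decreases only while tight
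edges $\{a,v\}$ and $\{v,b\}$ join $v$ to two different outer blossoms. Then the slack of $\{a,b\}$
is at most $2y_{\{v\}}$ by the triangle inequality, and it decreases twice as fast as $y_{\{v\}}$.
So $y\ge0$, and hence no set in the support separates two twins. Now identify the twins, delete
loops, and complement the sets that contain $t$; the last step preserves laminarity.}

\begin{proposition}\label{prop:dual}
Let $T\subseteq V$ have even cardinality. In $O(n^3)$ time one can compute a cheapest $T$-join $J$,
a laminar family $\Fscr$ of subsets $U\subseteq V\setminus\{t\}$ with $|U\cap T|$ odd, and numbers
$y_U>0$ $(U\in\Fscr)$ such that
\begin{equation}\label{eq:dual}
 \sum_{U\in\Fscr}y_U=c(J)
 \qquad\text{and}\qquad
 \sum_{U\in\Fscr:\,e\in\delta(U)}y_U\le c(e)\quad\text{for all }e\in E.
\end{equation}
\end{proposition}

Several proofs of the bound $\frac32+\epsilon$ are known (Table~\ref{table:proofs}).
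Traub and Vygen \cite{TV19} solve a strengthened subtour LP on each sub-instance of a recursive
dynamic program. Most of their proof controls the cut values of a combination of these LP
solutions. Zenklusen \cite{Zen} found a considerably simpler argument, which needs no recursion
and gives exactly $\frac32$. It solves the subtour LP and enumerates the $s$-$t$-cuts of value
below three, relying on Karger's bound on the number of near-minimum cuts. It then solves a
strengthened LP on each sub-instance, shows that the solutions glue to a point that is feasible
and behaves well on all those cuts, and appeals to the spanning tree polytope and the $T$-join
polyhedron. The black-box reductions to the closed TSP in \cite{TVZ}, \cite[Chapter~16]{TV25}, and
\cite{Li} also imply the theorem. They guess several edges per cut and so must handle more general
sub-problems with many terminals.

\begin{table}[ht]
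\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{reference} & \textbf{ratio} & \textbf{solved on a sub-instance}\\
\hline
Traub and Vygen \cite{TV19} & $\frac32+\epsilon$ & a strengthened LP, recursively\\
\hline
Zenklusen \cite{Zen} & $\frac32$ & a strengthened LP\\
\hline
Traub, Vygen, and Zenklusen \cite{TVZ} & $\alpha+\epsilon$ & $\Phi$-TSP, recursively\\
\hline
Traub and Vygen \cite{TV25} & $\alpha+\epsilon$ & Multi-Path TSP, recursively\\
\hline
Li \cite{Li} & $\alpha+\epsilon$ & Multi-Path TSP\\
\hline
this paper & $\frac32+\epsilon$ & the $s$-$t$-path TSP itself, recursively\\
\hline
\end{tabular}
\caption{Proofs of the bound $\frac32+\epsilon$. Here $\alpha>1$ is any ratio achievable for the
closed TSP.\label{table:proofs}}
\end{table}

Our proof uses no subtour LP and no bound on the number of small cuts, and it never glues
fractional solutions. We do not recover the stronger conclusions of the later papers, namely the
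ratio exactly $\frac32$ and the reduction to the closed TSP.

The framework we use is not new. Guessing the single edge of an optimum tour in the cuts of a
chain goes back to Blum et al.\ \cite{BCK} and was developed for this problem in
\cite{TV19,TV18}; the word ``lonely'' is used as in \cite{TV19}. Improving a ratio level by level,
because guessed edges are paid for only once, is the idea behind the reduction in \cite{TV18} and
the Boosting Theorem of \cite{TVZ}. Lemma~\ref{lemma:christofides} below is a variant of Wolsey's
analysis \cite{Wol}, with deficient cuts repaired by extra edges as in \cite{AKS}.

What is new, to our knowledge, is the choice of the cuts. The closest work, \cite{TVZ}, also takes
its cuts from a $T$-join dual, but there $T$ is the set of odd terminals of the instance, which
for a path is $\{s,t\}$. Such cuts measure the distance from $s$ to $t$, and guessing single edges
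in them is only guaranteed to help while this distance exceeds a third of the optimum. We let $T$
be the set of wrong-parity vertices of the spanning tree. Then the cuts measure the cost of parity
correction, and single edges suffice all the way down to $\frac32$.

\section{Outline of the algorithm}

Fix an optimum tour $H$, and consider the dual solution $y$ that belongs to the $T$-join in
Christofides' algorithm. If $H$ had at least two edges in every cut $\delta(U)$ with $U\in\Fscr$,
then \eqref{eq:dual} would give $c(J)\le\frac12c(H)$, and we would be done. The obstacle is the
set $L$ of those edges of $H$ that are alone in one of these cuts. Counting them twice repairs the
argument, at an extra cost of $\frac12c(L)$.

These same edges are easy to guess. Their cuts separate $s$ from $t$ and belong to a chain that
we know. Deleting them breaks $H$ into tours of smaller instances (Figure~\ref{fig:outline}).
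If we can solve these within a factor $\beta\ge\frac32$, dynamic programming yields a tour that
costs at most $\beta\,c(H)-\frac12c(L)$. In the average of the two bounds, $c(L)$ cancels, and
$\beta$ has moved halfway to $\frac32$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.7,yscale=1.0,
   dot/.style={circle,fill=black,inner sep=1.4pt}]
 \foreach \x/\j in {1.5/1,3.5/2,4.5/3}{
   \draw[dashed,thick] (\x,-0.2) -- (\x,2.3);
   \node[below] at (\x,-0.2) {\small $\delta(U_{\j})$};
 }
 \draw[dotted,thick] (2.5,-0.2) -- (2.5,2.3);
 \node[dot,label=left:{$s$}] (s) at (0.2,1) {};
 \node[dot,label=above:{$v_1$}] (a) at (1,1.6) {};
 \node[dot,label=above:{$w_1$}] (b) at (2,1.7) {};
 \node[dot] (c) at (3,1.5) {};
 \node[dot] (d) at (2,0.8) {};
 \node[dot,label=below:{$v_2$}] (e) at (3,0.4) {};
 \node[dot,label=below:{$w_2\!=\!v_3$}] (f) at (4,0.8) {};
 \node[dot,label=above:{$w_3$}] (g) at (5,1.5) {};
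 \node[dot,label=right:{$t$}] (t) at (5.8,1) {};
 \draw (s)--(a) (b)--(c)--(d)--(e) (g)--(t);
 \draw[line width=2pt] (a)--(b) (e)--(f)--(g);
\end{tikzpicture}
\caption{An optimum tour and the $s$-$t$-cuts of the dual solution. The three bold edges are
lonely. They split the instance into four sub-instances. The dotted cut is crossed three times
and needs no attention.\label{fig:outline}}
\end{figure}

\section{The recursive algorithm}

For $k\ge1$ we define an algorithm $\Ascr_k$ whose input is an instance $(V,s,t)$, always with the
restriction of the original metric. If $|V|=1$, it returns the empty tour.

Otherwise it runs Christofides' algorithm, computing $J$, $\Fscr$, and $y$ by
Proposition~\ref{prop:dual}. Let $H'$ be the resulting tour, and let
\[
 \Cscr:=\{U\in\Fscr : s\in U\}.
\]
Since $\Fscr$ is laminar, $\Cscr$ is a chain. If $k=1$, the algorithm returns $H'$.

If $k>1$, it builds an acyclic digraph $D$ with a vertex $(U,v)$ for each
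$U\in\Cscr\cup\{\emptyset,V\}$ and $v\in V$. Every arc is labeled with an edge set, and its length
is the cost of that set. There are two kinds of arcs.
\begin{itemize}
\item A \emph{piece arc} leads from $(U,w)$ to $(U',v)$ whenever $U\subset U'$ and
 $w,v\in U'\setminus U$, where $w=v$ is allowed only if $|U'\setminus U|=1$. Its label is the
 tour that $\Ascr_{k-1}$ returns on the sub-instance $(U'\setminus U,w,v)$.
\item A \emph{crossing arc} leads from $(U,v)$ to $(U,w)$ whenever $v\in U$ and $w\notin U$.
 Its label consists of the edge $\{v,w\}$.
\end{itemize}
The algorithm computes a shortest path from $(\emptyset,s)$ to $(V,t)$; a path exists because a
piece arc joins these two vertices. Let $H''$ be the union of the labels on this path.
The output is the cheaper of $H'$ and $H''$.

Note that $H''$ is an $s$-$t$-tour. Indeed, piece arcs and crossing arcs alternate along the path,
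the sets $U'\setminus U$ of its piece arcs partition $V$, and each crossing arc joins the end of
one piece to the start of the next.

\section{Properties of the two tours}

Consider a call of $\Ascr_k$ with $|V|>1$, and let $H$ be an optimum $s$-$t$-tour of its instance.
We call a set $U\in\Cscr$ \emph{lonely} if $|H\cap\delta(U)|=1$, and then we also call the edge in
$H\cap\delta(U)$ lonely. Let $L\subseteq H$ be the set of lonely edges.

First we show that the lonely edges pay for everything that Christofides' algorithm loses
beyond~$\frac32$.

\begin{lemma}\label{lemma:christofides}
$c(H')\le\frac32\,c(H)+\frac12\,c(L)$.
\end{lemma}

\begin{proof}
Every $U\in\Fscr$ is nonempty and does not contain $t$, so $H$ has an edge in $\delta(U)$.
If it has only one, then $H$ starts in $U$; hence $U\in\Cscr$, and this edge belongs to $L$.
Thus $|H\cap\delta(U)|+|L\cap\delta(U)|\ge2$ for all $U\in\Fscr$. By \eqref{eq:dual},
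\[
 c(H)+c(L)\ \ge\ \sum_{U\in\Fscr}y_U\bigl(|H\cap\delta(U)|+|L\cap\delta(U)|\bigr)
 \ \ge\ 2\sum_{U\in\Fscr}y_U\ =\ 2\,c(J).
\]
Since $(V,H)$ is a spanning tree, $c(S)\le c(H)$. Now use $c(H')\le c(S)+c(J)$.
\end{proof}

Next we show that the dynamic program loses nothing on the lonely edges.

\begin{lemma}\label{lemma:dp}
If $k>1$ and $\Ascr_{k-1}$ is a $\beta$-approximation algorithm, then
$c(H'')\le\beta\,c(H)-(\beta-1)\,c(L)$.
\end{lemma}

\begin{proof}
Let $U_1\subset\dots\subset U_m$ be the lonely sets ($m\ge0$), and let $\{v_j,w_j\}$ be the edge of
$H$ in $\delta(U_j)$, with $v_j\in U_j$. Put $U_0:=\emptyset$, $U_{m+1}:=V$, $w_0:=s$, and
$v_{m+1}:=t$. For $1\le j\le m$, the tour $H$ starts in $U_j$ and never returns after leaving it,
so $U_j$ consists of the vertices of $H$ up to $v_j$. Hence deleting the $m$ edges of $L$ splits
$H$ into paths $H_0,\dots,H_m$, where $H_j$ leads from $w_j$ to $v_{j+1}$ and has vertex set
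$U_{j+1}\setminus U_j$. In particular,
\[
 (U_0,w_0),\ (U_1,v_1),\ (U_1,w_1),\ \dots,\ (U_m,v_m),\ (U_m,w_m),\ (U_{m+1},v_{m+1})
\]
is a path in $D$. Its crossing arcs have total length $c(L)$. Its piece arc leaving $(U_j,w_j)$
has length at most $\beta\,c(H_j)$, because $H_j$ is a tour for that sub-instance. Therefore
\[
 c(H'')\ \le\ c(L)+\beta\sum_{j=0}^m c(H_j)\ =\ c(L)+\beta\bigl(c(H)-c(L)\bigr). \qedhere
\]
\end{proof}

\section{The approximation ratio \texorpdfstring{\boldmath$\frac32+\epsilon$}{3/2+epsilon}}

It remains to average the two bounds.

\begin{theorem}
Let $0<\epsilon\le\frac12$. The $s$-$t$-path TSP has a $(\frac32+\epsilon)$-approximation algorithm
with running time $O\bigl(n^{4\lceil\log_2(1/\epsilon)\rceil}\bigr)$.
\end{theorem}

\begin{proof}
We prove by induction that $\Ascr_k$ has approximation ratio at most $\beta_k:=\frac32+2^{-k}$.
For $k=1$ this follows from Lemma~\ref{lemma:christofides}, because $c(L)\le c(H)$.
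Let $k>1$. Since $\beta_{k-1}-1\ge\frac12$, Lemmas~\ref{lemma:christofides} and~\ref{lemma:dp} give
\[
 c(H')+c(H'')\ \le\
 \Bigl(\tfrac32\,c(H)+\tfrac12\,c(L)\Bigr)+\Bigl(\beta_{k-1}\,c(H)-\tfrac12\,c(L)\Bigr)
 \ =\ 2\beta_k\,c(H).
\]
So the cheaper of the two tours costs at most $\beta_k\,c(H)$.

Let $\tau_k$ be the maximum running time of $\Ascr_k$ on at most $n$ points. Then $\tau_1=O(n^3)$.
The chain $\Cscr\cup\{\emptyset,V\}$ has at most $n+1$ members, so $D$ has at most
$\binom{n+1}{2}n^2\le n^4$ piece arcs and at most $n^3$ crossing arcs. Allowing $O(n^2)$ time per arc
for writing down its sub-instance and its label, we get $\tau_k\le n^4\tau_{k-1}+O(n^6)$, and thus
$\tau_k=O(n^{4k-1})$. Choose $k:=\lceil\log_2(1/\epsilon)\rceil$.
\end{proof}

The theorem in \cite{TV19} has the same ratio and range of $\epsilon$. Its running time is
$O(n^{6k})$ times the time for solving one strengthened subtour LP, with the same $k$, and a remark
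there lowers the exponent to $4k$. Our bound is within both.

\end{document}
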